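\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\ssm}{\setminus}
\newcommand{\grp}[1]{\langle #1\rangle}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Minimal cellular resolutions up to nine generators]{Minimal cellular resolutions of monomial ideals with nine generators and their Artinian reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

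\begin{abstract}
How many generators does a monomial ideal need before its minimal free resolution can fail to be cellular? We show that the answer is ten, over every field. If a monomial ideal has at most nine generators, then it and all of its monomial Artinian reductions have minimal free resolutions supported on CW-complexes. This was previously known for five generators. For each field we also give an explicit ideal with ten generators whose minimal resolution is supported on no CW-complex.
\end{abstract}

\maketitle

\section{Introduction}

Let $\KK$ be a field and $M$ a monomial ideal in $S=\KK[x_1,\ldots,x_n]$. A free resolution of $M$ is cellular if it arises by homogenizing the chain complex of a CW-complex whose cells carry monomial labels \cite{BS,BW}. Taylor's resolution \cite{T} is always cellular, but it is seldom minimal. Velasco \cite{V} showed that the minimal resolution need not be cellular, and gave an example with $23$ generators.

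In the other direction, Faridi, Farrokhi, Ghorbani and Yazdan Pour \cite{FFGY} considered the ideals
\[J=(u_1,\ldots,u_r)\quad\text{and}\quad I=J+(x_1^{e_1},\ldots,x_n^{e_n}),\]
and proved that both have minimal cellular resolutions when $r\le4$. Chau \cite{C}, and independently \`Alvarez Montaner, Aparicio Garc\'ia and Mafi \cite{AAM}, extended this to $r\le5$. All three papers apply discrete Morse theory to the Taylor complex, with matchings that do not depend on $\KK$. As noted in \cite{C}, this approach stops at five generators, because with six the Betti numbers can depend on the characteristic.

We allow the CW-complex to depend on $\KK$, and we do not require it to be contractible. This leads to the exact bound.

\begin{maintheorem}[Theorems \ref{t:main} and \ref{t:ten}]
Let $\KK$ be any field.
\begin{itemize}
\item[(i)] If $J\subset S$ has at most nine monomial generators and $e_1,\ldots,e_n$ are positive integers, then $J$ and $I=J+(x_1^{e_1},\ldots,x_n^{e_n})$ have minimal free resolutions supported on CW-complexes.
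\item[(ii)] There is a square-free monomial ideal with ten generators, in a polynomial ring over $\KK$, whose minimal free resolution is not supported on any CW-complex.
\end{itemize}
\end{maintheorem}

We build the complex one multidegree at a time by killing homology, much as Clark and Tchernev \cite{CT} do with posets. A cell can only be attached along a sphere, and this is the source of Velasco's obstruction. The key to (i) is Theorem~\ref{t:nine}: if a connected simplicial complex on nine vertices has $H_1(-;\KK)=0$, then its fundamental group has $H_2(-;\KK)=0$. Govc, Marzantowicz, Michalak and Pave\v{s}i\'c \cite{GMMP} classified the fundamental groups on at most eight vertices, leaving the classification for nine open. Their theorem is the only computer-assisted result that we use.

Section~\ref{s:prelim} collects background, and Section~\ref{s:fill} gives criteria for killing homology with the least number of cells. Sections~\ref{s:flat} and~\ref{s:groups} study simplicial complexes on at most nine vertices. We prove (i) in Section~\ref{s:main} and (ii) in Section~\ref{s:ten}.

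\section{Preliminaries}\label{s:prelim}

Complexes other than covering spaces are finite, and CW-complexes need not be regular. Homology of spaces and groups has coefficients in $\KK$ unless others are shown, and {\bf acyclic} means acyclic over $\KK$. We write $\Sigma[A]$ for the subcomplex of a simplicial complex $\Sigma$ induced on $A$.

\subsection{Labeled complexes and cellular resolutions}

Let $M$ be minimally generated by monomials $m_1,\ldots,m_q$, and put $\m_V=\lcm(m_j\colon j\in V)$. A nonempty set $V\subseteq[q]$ is {\bf closed} if $V=\{j\colon m_j\mid\m_V\}$. Closed sets correspond to the elements other than $1$ of the lcm lattice, which contains all multidegrees of the minimal resolution. We therefore use closed sets as labels.

A {\bf labeled complex} is a CW-complex $X$ with a closed set assigned to each cell, such that for every closed $V$ the cells with label contained in $V$ form a subcomplex $X_V$. Put $X_{<V}=\bigcup_{W\subsetneq V}X_W$. The {\bf Taylor complex} $\TT$ is the simplex on $[q]$, each face being labeled by the smallest closed set containing it.

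Suppose that the vertices of $X$ are labeled $\{1\},\ldots,\{q\}$. Homogenize its chain complex over $\KK$, placing a cell with label $V$ in multidegree $\m_V$. The result is a resolution of $M$ exactly when every $X_V$ is acyclic \cite{BS,BW}, and we then say that $X$ {\bf supports} it. The resolution is minimal exactly when every relative chain complex $C(X_V,X_{<V};\KK)$ has zero differential. Equivalently, for all $j$ and $V$ there are exactly $\dim\rH_j(X_{<V})$ cells of dimension $j+1$ with label $V$.

\begin{lemma}\label{l:compare}
Let $X$ be a labeled complex, and let $\mathcal W$ be a family of closed sets containing all closed subsets of its members. If $X_W$ is acyclic (resp.\ contractible) for all $W\in\mathcal W$, then there is a homology isomorphism (resp.\ homotopy equivalence) $\bigcup_{\mathcal W}X_W\to\bigcup_{\mathcal W}\TT_W$. It can be chosen to be the identity on a common labeled subcomplex.
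\end{lemma}

\begin{proof}
Simplices are contractible, so a map taking each $X_W$ into $\TT_W$ can be built cell by cell. Now use induction on $|\mathcal W|$: remove a maximal member and apply the Mayer--Vietoris sequence (resp.\ the gluing lemma).
\end{proof}

\subsection{Fundamental groups and their homology}

We refer to \cite{B,H} for standard facts. Let $Y$ be a connected complex and $G=\pi_1(Y)$. A homology class is {\bf spherical} if it is the image of the fundamental class of a sphere. We have $H_1(Y)=H_1(G)$, and Hopf's sequence
\[\pi_2(Y)\to H_2(Y;\ZZ)\to H_2(G;\ZZ)\to0\]
is exact. The map $H_2(Y)\to H_2(G)$ is also onto and kills spherical classes. In particular, every finite presentation of $G$ satisfies
\begin{equation}\label{e:def}
\#\text{relators}-\#\text{generators}\ \ge\ \dim H_2(G)-\dim H_1(G).
\end{equation}

\begin{theorem}[{\cite[Section 3 and Theorem 4.8]{GMMP}}]\label{t:eight}
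Let $\Sigma$ be a connected simplicial complex on $r$ vertices. If $r\le5$, then $\Sigma$ is homotopy equivalent to a wedge of spheres. If $r\le8$, then $\pi_1(\Sigma)$ is the free product of a free group with one of $1$, $\ZZ_2$, $\ZZ_3$, $\ZZ_4$, $\ZZ^2$, the Klein bottle group, and the braid group $B_3$.
\end{theorem}

Thus if $r\le8$ and $H_1(\Sigma)=0$, then $\pi_1(\Sigma)$ is cyclic of order invertible in $\KK$.

\begin{definition}
A group $G$ is {\bf obstructed} if $H_1(G)=0$ and $H_2(G)\ne0$.
\end{definition}

\begin{lemma}\label{l:good}
The following groups are not obstructed:
\begin{itemize}
\item[(i)] metacyclic groups, which include groups generated by two involutions and quotients of $\ZZ^2$ or of the Klein bottle group;
\item[(ii)] amalgamated free products of two cyclic groups;
\item[(iii)] finite $2$-groups and, if $\operatorname{char}\KK\ne2$, amalgams of two finite $2$-groups;
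\item[(iv)] free products of groups that are not obstructed.
\end{itemize}
\end{lemma}

\begin{proof}
Assume $H_1(G)=0$. In (i), let $N$ and $Q=G/N$ be cyclic. Then $|Q|$ is finite and invertible in $\KK$, so $H_j(G)=H_j(N)_Q$. The $Q$-module $H_2(N)$ is zero or isomorphic to $H_1(N)$, so $H_2(G)=0$.

In (ii), write $G=C_1*_CC_2$. The map $H_1(C)\to H_1(C_1)\oplus H_1(C_2)$ is onto. If $H_1(C)\ne0$, then both $H_1(C_i)$ are nonzero, which is impossible. Hence all three cyclic groups are acyclic, and so is $G$.

The groups in (iii) are acyclic unless $\operatorname{char}\KK=2$, in which case a nontrivial finite $2$-group has $H_1\ne0$. Part (iv) follows from additivity of homology.
\end{proof}

Finally, if the vertices of $\Sigma$ are split into nonempty sets $A$ and $B$, then $\Sigma$ is the double mapping cylinder of maps
\begin{equation}\label{e:split}
\Sigma[A]\longleftarrow L\longrightarrow\Sigma[B].
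\end{equation}
The {\bf middle level} $L$ has a cell $\sigma\times\tau$ for each face $\sigma\cup\tau$ with $\varnothing\ne\sigma\subseteq A$ and $\varnothing\ne\tau\subseteq B$. This decomposition is also used in \cite[Section 3]{GMMP}.

\section{Fillings of CW-complexes}\label{s:fill}

\begin{definition}
A {\bf filling} of $Y$ is a CW-complex $Y^+$ with $H_j(Y^+)=0$ for all $j\ge2$, obtained from $Y$ by attaching exactly $\dim H_j(Y)$ cells of dimension $j+1$ for each $j\ge2$.
\end{definition}

For a map $Z\to Y$, we write $H_j(Y,Z)$ for the homology of its mapping cylinder relative to $Z$.

\begin{lemma}[{\bf Existence of fillings}]\label{l:fill}
Let $Y$ be connected, with $H_1(Y)=0$ and $G=\pi_1(Y)$. Then $Y$ has a filling in each of the following cases:
\begin{itemize}
\item[(a)] $G=1$;
\item[(b)] $H_j(Y)=0$ for $j\ge4$, and $G$ is finite of order invertible in $\KK$;
\item[(c)] $H_j(Y)=0$ for $j\ge4$, $H_2(G)=0$, and there is a map $Z\to Y$ from a simply connected complex with $H_3(Y,Z)=0$.
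\end{itemize}
\end{lemma}

\begin{proof}
We kill $H_2,H_3,\ldots$ in turn. Suppose the current complex $Y'$ has $\rH_i(Y')=0$ for $i<j$. Then the groups $\rH_i(Y';\ZZ)$ with $i<j$ are finite of order invertible in $\KK$, and $H_j(Y')=H_j(Y';\ZZ)\otimes\KK$. If spherical classes span this space, attach $(j+1)$-cells along a basis of such classes. This kills $H_j$ and changes no other homology group. It remains to check the spanning condition.

In case (a) it follows from Serre's Hurewicz theorem \cite{S} modulo the class of finite abelian groups of order invertible in $\KK$. In (b) and (c) it follows for $j=2$ from Hopf's sequence. For $j=3$, recall that $\pi_3\to H_3(-;\ZZ)$ is onto for simply connected complexes.

In (b), the transfer for the universal cover now shows that $|G|\cdot H_3(Y';\ZZ)$ consists of spherical classes.

In (c), the map $Z\to Y$ is injective on $H_2$ and onto on $H_3$. Extend a spherical basis of $H_2(Z)$ to one of $H_2(Y)$, and attach the corresponding $3$-cells to both spaces. We get a map $Z'\to Y'$ that is onto on $H_3$, where $Z'$ is simply connected and $H_2(Z')=0$. Spherical classes span $H_3(Z')$, and hence $H_3(Y')$.
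\end{proof}

\begin{example}
If $\operatorname{char}\KK\ne2$, then $\mathbb{RP}^2$ is its own filling. Thus an ideal with $\TT_{<V}=\mathbb{RP}^2$ needs no cell with label $V$, and $X_V$ keeps a nontrivial fundamental group. The next two sections control how such groups affect larger labels.
\end{example}

\section{Flat sets in small simplicial complexes}\label{s:flat}

\begin{setup}\label{n:flat}
In this section $K$ is a simplicial complex on a set $V$ of $r$ vertices, with complete $1$-skeleton and $H_1(K)=0$. Put $G=\pi_1(K)$, and let $G(A)$ be the image of $\pi_1(K[A])$ in $G$, defined up to conjugacy. We call $A$ {\bf flat} if $G(A)=1$, that is, if every triple in $A$ spans a null-homotopic loop in $K$. The flat sets form a simplicial complex $F\supseteq K$, the {\bf flat complex} of $K$, and $\pi_1(F)=G$.
\end{setup}

A set is flat exactly when it lifts to a clique in the universal cover. We will also use the following observation.
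\begin{itemize}
\item[($*$)] If $|A|\ge4$ and $A\ssm\{v\}$ is flat for three vertices $v\in A$, then $A$ is flat.
\end{itemize}
Indeed, only the triple formed by these three vertices is in doubt, and it lies in a tetrahedron whose other three triples are flat.

\begin{lemma}\label{l:amalgam}
For a partition $V=A\sqcup B$, the group $G$ is an amalgamated free product of $G(A)$ and $G(B)$. In particular:
\begin{itemize}
\item[(i)] if $B$ is flat, then $G=G(A)$;
\item[(ii)] if some flat set has $r-3$ vertices, then $G$ is cyclic;
\item[(iii)] if some flat set has at least $r-2$ vertices, then $G=1$. This always happens when $r\le5$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $H_1(K)=0$, the Mayer--Vietoris sequence shows that the middle level in \eqref{e:split} is connected. By van Kampen's theorem $G$ is a pushout, and a pushout of groups is the amalgam of the images. For the remaining claims, a triple $B$ has cyclic $G(B)$, sets of size at most two are flat, and $K$ has a triangle if $r\ge3$.
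\end{proof}

Suppose that $G\ne1$, that $A$ is flat, and that $B=V\ssm A$ is a triple. The loop through $B$ generates $G$, whose order $d$ is invertible in $\KK$. Its preimage in the universal cover of $F$ is therefore a single cycle $\widehat B$ of length $3d$. Let $\widehat F$ be the subcomplex of the cover induced on $\widehat B$ together with one lift of the simplex $A$. Every face of $F$ that meets $A$ has exactly one lift in $\widehat F$. This includes every face of dimension at least two.

\begin{lemma}\label{l:moore}
If some flat set has $r-3$ vertices, then $F$ is acyclic.
\end{lemma}

\begin{proof}
If $G=1$, then $F$ is a simplex. Otherwise, $F$ and $\widehat F$ have the same middle level $L$. The fiber of $L\to\widehat B$ over an interior point of a cell $\tau$ is the (possibly empty) simplex on the vertices of $A$ adjacent to all of $\tau$. So $L$ is homotopy equivalent to its image in $\widehat B$. Now $F$ is homotopy equivalent to the mapping cone of $L\to F[B]$. As $G$ is finite, the image of $L$ is all of $\widehat B$. Hence $F$ is homotopy equivalent to the cone of a degree $d$ map of circles, which is acyclic.
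\end{proof}

\begin{lemma}[{\bf Cycles force large flat sets}]\label{l:cycles}
Let $r\le9$.
\begin{itemize}
\item[(i)] If $G\ne1$ and $F$ has a nonzero $j$-cycle with $j\ge r-5$, then $j=r-5$ and some flat set has $r-3$ vertices.
\item[(ii)] In all cases, $\rH_j(F)=0$ for $j\ge r-5$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $G\ne1$, so that $r\ge6$, and let $z$ be a cycle as in (i). Suppose that no flat set has $r-3$ vertices. Then $j=r-5$, and $r\ge7$ because $F$ has a triangle.

Let $r=7$. Since $H_1(F)=0$ and $z\ne0$, we can choose $16$ triangles of $F$. They have $48$ incidences with the $21$ edges, so at least $15+6\cdot3=33$ pairs of them share an edge. By ($*$), each triangle belongs to at most four such pairs. This allows only $32$ pairs.

Let $r\ge8$, and let $\sigma$ be a face of $z$. For each $i\in\sigma$ choose $i'\notin\sigma$ such that exchanging $i$ for $i'$ gives a face of $z$. By ($*$), any such choice $i\mapsto i'$ is injective. There are only four vertices outside $\sigma$, so $r=8$.

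Lift $\sigma$ to the universal cover, and lift each $i'$ so that it is adjacent to $\sigma\ssm\{i\}$. It is then not adjacent to $i$. Apply the same exchange argument to the face $(\sigma\ssm\{i\})\cup\{i'\}$, exchanging $i'$ for $i$. Each $k\in\sigma\ssm\{i\}$ is exchanged for some $l'$ with $l\ne i$. If $l\ne k$, the resulting face contains $l$, $l'$ and the fourth vertex of $\sigma$, which makes $l'$ adjacent to $l$. So $l=k$, and the resulting face makes $i'$ adjacent to $k'$. Hence $V\ssm\sigma$ is flat and $G=1$, a contradiction.

Thus some flat set has $r-3$ vertices, and $F$ is acyclic by Lemma~\ref{l:moore}. This proves (ii). Moreover $z$ is a boundary, so $F$ has a face with $j+2$ vertices. Lemma~\ref{l:amalgam}(iii) gives $j=r-5$.
\end{proof}

\begin{lemma}\label{l:noncyclic}
Let $r=9$ and suppose $G$ is not cyclic. If $K\subseteq\Sigma\subseteq F$, then there is a map $Z\to\Sigma$ from a simply connected complex with $H_3(\Sigma,Z)=0$.
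\end{lemma}

\begin{proof}
We first claim that such a map exists for any complex $\Sigma$ with complete $1$-skeleton and a splitting \eqref{e:split} in which $\Sigma[A]$ is simply connected, while $\Sigma[B]$ is simply connected or homotopy equivalent to a graph $\Gamma$. The condition on $\Sigma[B]$ is automatic if $|B|=4$.

In the first case, $\Sigma$ is homotopy equivalent to the wedge of a simply connected complex $Z$ with some circles. In the second case, let $L_i$ be the components of $L$. The image of $\pi_1(L_i)$ in $\pi_1(\Gamma)$ is free. So $L_i\to\Gamma$ factors up to homotopy through a finite connected graph $\Gamma_i$, with $\pi_1(L_i)\to\pi_1(\Gamma_i)$ onto. The double mapping cylinder $Z$ of $\Sigma[A]\leftarrow L\to\bigsqcup\Gamma_i$ is simply connected, and $H_3(\Sigma,Z)=H_3(\Gamma,\bigsqcup\Gamma_i)=0$. This proves the claim.

Now let $\Sigma$ be as in the lemma. If it has no tetrahedron, take $Z$ to be a point. Otherwise let $\sigma$ be a tetrahedron of $\Sigma$. If $\Sigma[V\ssm\sigma]$ has no nonzero $2$-cycle, it is homotopy equivalent to a graph by Theorem~\ref{t:eight}, and the claim applies. If it has one, take a triangle in that cycle. Two of its vertices are exchanged for the same outside vertex, so by ($*$) there is a flat set $\tau\subset V\ssm\sigma$ of size four. Let $v$ be the ninth vertex.

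We have $G=G(\sigma\cup\{v\})$. If the vertices of a lift of $\sigma$ are adjacent to $c$ different lifts of $v$, this group is generated by $c-1$ elements. So $c\ge3$, and at most one edge $e$ of $\sigma$ forms a flat triple with $v$. Likewise at most one edge $e'$ of $\tau$ does. Every triangle in the link of $v$ in $\Sigma$ therefore contains $e$ or $e'$. It follows that a nonzero $2$-cycle in this link is supported on the four triangles of $e\cup e'$.

If there is such a cycle, then $\Sigma[e\cup e'\cup\{v\}]$ is simply connected, and the claim applies. If there is none, then $H_3(\Sigma,\Sigma[\sigma\cup\tau])=0$, and we apply the claim to $\Sigma[\sigma\cup\tau]$.
\end{proof}

\section{Fundamental groups of complexes with $\le9$ vertices}\label{s:groups}

\begin{theorem}\label{t:nine}
The fundamental group of a connected simplicial complex with at most nine vertices is not obstructed.
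\end{theorem}

We show that a counterexample has a presentation with at most four relators of length three, and then rule out every such presentation. As with Delzant's $T$-invariant \cite{D}, relators of length two are not counted.

\subsection{The presentation at a vertex}

Let $K$ be a connected $2$-dimensional complex with $r$ vertices and $f_1$ edges, in which every edge $e$ lies in $\deg e\ge2$ triangles. Put $G=\pi_1(K)$. For a vertex $u$, let $\varepsilon(u)$ be the sum of $\deg e-2$ over the edges outside the closed star of $u$. An edge lies in $\deg e+2$ closed stars, so
\begin{equation}\label{e:average}
\sum_u\varepsilon(u)\le(r-5)\sum_e(\deg e-2)=(r-5)\bigl(f_1-3r+3\chi(K)\bigr).
\end{equation}

Fix $u$ and a spanning tree containing all edges at $u$. Each oriented edge then represents an element of $G$. Let $N$ be the set of edges representing nontrivial elements; they lie outside the closed star of $u$. Let $H$ be the graph of the remaining edges of $K$ on the vertices other than $u$, and let $|H|$ be its number of edges.

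No triangle has exactly one edge in $N$. Say that $t'$ triangles have two and $t$ have three. These triangles present $G$ on the generators $N$, so \eqref{e:def} gives, for any coefficient field,
\begin{equation}\label{e:t}
\begin{aligned}
\varepsilon(u)\ge\sum_{e\in N}(\deg e-2)&=t+2(t'+t-|N|)\\
&\ge t+2\bigl(\dim H_2(G)-\dim H_1(G)\bigr).
\end{aligned}
\end{equation}

A triangle with exactly two edges in $N$ defines a {\bf move}. It carries one of these edges to the other by sliding an endpoint along an edge of $H$, and it preserves the element represented. The classes of $N$ under moves are called {\bf letters}, and the {\bf size} $|x|$ of a letter is its number of edges. A letter is an {\bf involution letter} if some sequence of moves reverses one of its edges. Otherwise it is {\bf free}, and we orient its edges compatibly with the moves.

Thus $G$ is generated by the letters, subject to $a^2=1$ for each involution letter $a$ and to $t$ relators of length three. From now on ``relator'' means one of the latter. We consider relators up to rotation, inversion, and replacing $a^{-1}$ by $a$. All letters are nontrivial in $G$, so each relator is of one of three kinds:
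\begin{itemize}
\item {\bf ordinary}, with three distinct letters, which form its {\bf support};
\item a {\bf square} $x^2y^{\pm1}$, with $x$ free and $y\ne x$;
\item a {\bf cube} $x^3$, with $x$ free.
\end{itemize}
In the last two cases we call $x$ the {\bf base}.

\begin{lemma}\label{l:z3}
A connected $2$-dimensional simplicial complex on at most nine vertices with $\pi_1=\ZZ_3$ and $\chi=1$ has a subcomplex with $r\ge8$ vertices and at least $3r$ edges.
\end{lemma}

\begin{proof}
Take a minimal connected subcomplex with fundamental group $\ZZ_3$. An edge in exactly one triangle could be collapsed, and an edge in no triangle would split the group as a free product. So every edge lies in at least two triangles. The subcomplex is rationally acyclic, so it has $\chi=1$. Since $\ZZ_3$ is not a free product of copies of $\ZZ$ and $\ZZ_2$, we have $t\ge1$ at every vertex. Now \eqref{e:average}, and \eqref{e:t} over $\mathbb Q$, give $r\le(r-5)(f_1-3r+3)$. As $f_1\le\binom r2$, this forces $r\ge8$ and $f_1\ge3r$.
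\end{proof}

\subsection{Sizes of letters in a counterexample}

Suppose that Theorem~\ref{t:nine} fails, and let $K$ be a counterexample that is minimal under inclusion. It is $2$-dimensional and, as above, every edge lies in at least two triangles. It has nine vertices by Theorem~\ref{t:eight}.

We claim that $\dim H_2(K)=1$. Choose $0\ne\phi\in H^2(G)$. If $\dim H_2(K)\ge2$, some nonzero cycle is killed by $\phi$. Deleting a triangle of that cycle keeps $H_1=0$ and keeps $\phi$ nonzero on $H_2$. This gives a smaller counterexample, proving the claim.

So $\chi(K)=2$, and \eqref{e:average} and \eqref{e:t} become
\[\sum_u\varepsilon(u)\le4(f_1-21)\le60,\qquad t\le\varepsilon(u)-2.\]
If some vertex has $\varepsilon(u)\le5$, we fix it. Otherwise $f_1\ge35$. In that case we fix a vertex $u$ with $\varepsilon(u)=6$ that is adjacent to all others. It exists because, when an edge is missing, the sum is at most $56$ and at least seven vertices have $\varepsilon(u)=6$.

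If $u$ has $\nu$ neighbors, then $H$ contains at least $\nu$ edges of the link of $u$ and $8-\nu$ further edges of the tree. Hence
\begin{equation}\label{e:budget}
t\le4\quad\text{and}\quad\sum_x|x|=|N|\le28-|H|\le20.
\end{equation}
If $t=4$, the link of $u$ has eight vertices, and it is connected because $H_1(K)=0$. In this case $H$ is connected and has minimum degree at least two.

\begin{lemma}\label{l:sizes}
The letters satisfy the following bounds.
\begin{itemize}
\item[(i)] An involution letter has size at least $6$.
\item[(ii)] The base of a square has size at least $5$, and that of a cube at least $9$.
\item[(iii)] If $t=4$ and $x^3$ is a relator, the letters other than $x$ have total size at most $9$.
\item[(iv)] If $t=4$ and $a\ne b$ are involution letters, the other letters have total size at most $6$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take a shortest sequence of moves reversing some edge of $a$, say of length $m$. It visits $m$ distinct edges. The paths of the two endpoints form a closed walk $v_0,\ldots,v_{m-1}$ in $H$. The visited edges are chords $v_iv_j$, where $j-i$ changes by one at each move and stays between $2$ and $m-2$. So $m\ge5$.

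Suppose $m=5$. Then the $v_i$ are distinct and all five diagonals belong to $a$. Complete the $1$-skeleton of $K$ by elementary expansions, first adding the missing edges at $u$ along the tree, so that they represent $1$. Then $G(\{u,v_0,\ldots,v_4\})=\grp a$. By Lemma~\ref{l:amalgam}, $G$ is an amalgam of two cyclic groups, contrary to Lemma~\ref{l:good}.

For later use, suppose $|a|=6$. Then $m=6$, and $j-i=3$ at every second step, so the three chords $v_iv_{i+3}$ belong to $a$. This also forces $v_i\ne v_{i+2}$. Thus $H$ contains a hexagon whose long diagonals belong to $a$.

(ii) Let $P$ and $Q$ be the sets of tails and heads of the edges of a free letter $x$. Both are connected in $H$. A move changes only one endpoint, so $|x|\ge|P|+|Q|-1$. If $x$ is the base of a square, each of $P,Q$ contains two vertices that are not adjacent in $H$. Hence $|P|,|Q|\ge3$.

If $x$ is the base of a cube, it has edges $(p_i,p_{i+1})$ for $i\in\ZZ_3$, and $|P|,|Q|\ge4$. Suppose $|P|=4$. The fourth tail is then adjacent in $H$ to every $p_i$, so a move at $(p_i,p_{i+1})$ must change the head. Hence $x$ has edges $(p_i,q_i)$ with $q_ip_{i+1}\in H$. No $q_i$ is one of the $p_j$, and $q_i\ne q_{i+1}$ because $p_{i+1}q_{i+1}\in N$. So $|Q|\ge6$. By symmetry, $|P|+|Q|\ge10$ in all cases.

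(iii) Take the cone over $H$ with apex $u$. Add the edges of $x$, a set of $|x|-1$ move triangles connecting them, and the triangle of the cube. This complex has $\pi_1=\ZZ_3$ and $\chi=1$, and each of its vertices lies on at least three edges. By Lemma~\ref{l:z3} it has at least $27$ edges. At most $36-27$ edges remain.

(iv) We need $|a|+|b|+|H|\ge22$, which is clear if $|H|\ge10$. If $|H|=8$, then $H$ is an $8$-cycle and has no hexagon, so $|a|,|b|\ge7$. Suppose $|H|=9$ and $|a|=|b|=6$. The two hexagons share at least three edges, and $H$ has only two independent cycles. So they share a path of length three. Its ends span a long diagonal of both hexagons, contradicting $a\ne b$.
\end{proof}

If an ordinary relator contains free letters $x$ and $y$, then in its triangle one end (tail or head) of $x$ meets one end of $y$. We call this pair of ends its {\bf corner} on $x,y$. Two corners on $x,y$ are equal, {\bf adjacent} (they differ in one end) or {\bf opposite} (they differ in both). If two relators have equal corners, their third letters are equal in $G$ up to inversion.

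\begin{lemma}\label{l:corners}
Suppose two ordinary relators contain the free letters $x$ and $y$. If their corners are opposite, then $|x|+|y|\ge6$. If they are adjacent, then $|x|+|y|\ge5$. If moreover the sizes are $1$ and $4$, then the letter of size $4$ determines the other.
\end{lemma}

\begin{proof}
Let $\dist$ denote distance in $H$. The endpoints of an edge of $N$ have distance at least two. If $(p,q)$ and $(p',q')$ are edges of $x$, then $|x|-1\ge\dist(p,p')+\dist(q,q')$. After inverting letters, the first triangle has $(p,q)\in x$ and $(p,c)\in y$.

In the opposite case the second has $(p',q')\in x$ and $(c',q')\in y$. Then
\begin{align*}
|x|+|y|-2&\ge\dist(p,p')+\dist(q,q')+\dist(p,c')+\dist(c,q')\\
&\ge\dist(p',c')+\dist(q,c)\ge4.
\end{align*}

In the adjacent case, after possibly swapping $x$ and $y$, the second has $(p',q')\in x$ and $(q',c')\in y$. With $\delta=\dist(p,q')$,
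\[|x|+|y|-2\ge\dist(p,p')+\dist(q,q')+\delta+\dist(c,c').\]
Each of the first two terms is at least $2-\delta$. So the right side is at least $4$ if $\delta=0$, and at least $3$ if $\delta=1$. It is also at least $3$ if $\delta\ge2$, since the triangles are distinct.

Suppose the sizes are $1$ and $4$. Then $\delta\ne0$, so $|y|=4$ and $x$ is the single edge $(p,q)$. The edges $(p,c)$ and $(q,c')$ are three moves apart. Hence the four edges of $y$ form a path under moves with these two as its ends, and $\dist(c,c')=1$ while $\dist(p,q)=2$. This recovers $\{p,q\}$ from $y$.
\end{proof}

\subsection{Excluding the presentations}

\begin{proof}[Proof of Theorem~\ref{t:nine}]
We first simplify the presentation. We delete redundant relators, and involution letters that occur in no relator. We also delete any free letter $z$ that lies in just one relator, together with that relator. Each deletion is a Tietze transformation, removes a cyclic free factor (necessarily acyclic), or undoes the adjunction of a square root $z$. In the last case $H_1(G)=0$ forces $\operatorname{char}\KK\ne2$, so $G=E*_{\grp{z^2}}\grp z$ has the same homology as $E$. The new group is thus an obstructed subgroup of the old one.

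So we may assume that every involution letter lies in a relator, and that every free letter lies in at least two. Let there be $\ell$ free letters, $s$ involution letters and $t$ relators. By \eqref{e:def}, $\ell+1\le t\le4$. The size bounds still hold, and \eqref{e:budget} and Lemma~\ref{l:sizes} give the following.
\begin{itemize}
\item[(B)] We have $s\le3$. If $s=3$, there is no base. If $s=2$, there is no cube and at most one base. If $s=1$, there are at most two bases. If $s=1$, $t=4$ and $w^3$ is a relator, then the free letters other than $w$ have total size at most $3$, so they are not bases.
\end{itemize}

The subgroup $E$ generated by a support is generated by any two of its letters. It is metacyclic if two of them have order two, or if a square involves only letters of the support. Suppose $xyz$ is a relator, and consider a second ordinary relator with the same support. The relator $xzy$ makes $E$ abelian. Each of $xzy^{-1}$, $xz^{-1}y$ and $xy^{-1}z^{-1}$ makes it a quotient of the Klein bottle group. The three other possibilities invert one letter of $xyz$, which then has order two. This proves:
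\begin{itemize}
\item[(E)] If $E$ is not metacyclic, the support carries no square and at most two ordinary relators, and at most one of its letters has order two. If it carries two ordinary relators, then one of its free letters has order two.
\end{itemize}

In each case below we reach a contradiction, either directly or by showing that $G$ is one of the groups in Lemma~\ref{l:good}.

\smallskip\noindent
{\bf Case 1: there is no ordinary relator.}
Draw an arrow $x\to y$ for each square $x^2y^{\pm1}$. Choose one letter from each strongly connected component that no arrow enters. The chosen letters are free, and no relator contains two of them, so there are at most two. Every letter is a power of a chosen one, and all relations take the form $x^i=y^j$. Hence $G$ is cyclic or an amalgam of two cyclic groups.

From now on there is an ordinary relator.

\smallskip\noindent
{\bf Case 2: there are three letters.}
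By (E), $s\le1$, there is no square, and there are at most $2-s$ ordinary relators. As $t\ge4-s$, there are two cubes. This contradicts \eqref{e:budget} if $s=1$, and Lemma~\ref{l:sizes}(iii) if $s=0$.

\smallskip\noindent
{\bf Case 3: there are four letters and only one support.}
Here $s\ge1$. Let $E$ be generated by the support.

Suppose first that the remaining letter is an involution letter $w$. Then $w=x^2$ for a base $x$ in the support, so $G=E$. As $x$ has order four, (B) shows that there is no cube. By (E), $s\le2$ and every square contains $w$. If $s=2$, then (B) and (E) give $t\le2=\ell$, which is impossible. If $s=1$, then $t=4$, so there are two ordinary relators and two squares. Thus $x^2=y^2=w$ and $z^2=1$, where $\{x,y,z\}$ is the support. Then $w$ is central and $|G/\grp w|$ divides $4$, so $G$ is a finite $2$-group.

Now suppose that the remaining letter $z$ is free. The support is $\{x,y,a\}$, with $a$ an involution letter. Assume that $z$ occurs only as the base of squares. Two such squares identify two letters of the support up to inversion, or give a free letter order two. So $E$ is metacyclic. As before, $G=E*_{\grp{z^2}}\grp z$ has the homology of $E$.

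Otherwise, after renaming, either $x^2z^{\pm1}$ is a relator, or both $z^3$ and $z^2x^{\pm1}$ are. So $z\in\grp x$ and $G=E$. By (E), $s=1$, $t=4$, there is one ordinary relator, and every square contains $z$. A relator $z^2a$ or $z^2y^{\pm1}$ would make $G$ cyclic. If $y$ is not a base, it follows that $G=\grp x*\grp a$. If $y$ is a base, then by (B) there is no cube and the bases are $x$ and $y$. The three squares then give $x^2=y^2=z=z^{-1}$, and again $G$ is a finite $2$-group.

\smallskip\noindent
{\bf Case 4: there are four letters and at least two supports.}
Two supports share two letters, so every support generates $G$ and (E) applies to it. If $s\ge2$, then $s=2$ and the supports are $\{x,y,a\}$ and $\{x,y,b\}$, with one relator each. There are no squares or cubes, so $t=2=\ell$, which is impossible. Hence $s=1$ and $t=4$; call the letters $x,y,z,a$. We note:
\begin{itemize}
\item[(C)] If $w^3$ is a relator, the other two free letters do not occur together in two ordinary relators.
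\end{itemize}
Indeed, by (B) and Lemma~\ref{l:corners} the two corners would be equal, giving $w=a$ or $w=w^{-1}$.

Suppose only one support contains $a$, so the supports are $\{x,y,a\}$ and $\{x,y,z\}$. Choose one relator on each. By (B) and (E), the other two relators are two different items from this list: a second relator on $\{x,y,z\}$; the square $z^2a$; a cube. The first gives $z$ order two, since $G$ is not generated by two involutions. The second gives $z$ order four. So one of these occurs together with $x^3$ or $y^3$. This contradicts (C) or (B), respectively.

We may therefore assume that $\{x,y,a\}$ and $\{x,z,a\}$ are supports. After inverting letters, each of $y,z$ is given by one of the words $xa$, $ax$. So $G$ is the quotient of $\grp{x,a\mid a^2}$ by two more relators, for which the possibilities are as follows.
\begin{itemize}
\item An ordinary relator on $\{y,z,a\}$ has two letters $x^{\pm1}$ and three letters $a$. It makes $G$ cyclic, so it does not occur.
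\item An ordinary relator on $\{x,y,z\}$ has three letters $x^{\pm1}$ and two letters $a$. Unless the latter cancel, $\grp x$ is normal and $G$ is metacyclic. So they cancel, and as $x\ne1$ the relator says $x^3=1$. This requires the words for $y$ and $z$ to differ.
\item A square involves $y$ and $z$. If their words differ, then $z=aya$, so $\grp y$ or $\grp z$ is normal and $G$ is metacyclic. So the words agree, and the relator says $(xa)^3=1$.
\item A cube says $x^3=1$ or $(xa)^3=1$.
\end{itemize}
As $G\not\cong\ZZ_3*\ZZ_2$, one relator says $x^3=1$ and the other says $(xa)^3=1$. The latter has base $y$ or $z$, so by (B) the former is not a cube. It is thus ordinary, and the words for $y$ and $z$ differ. The latter relator is then a cube, say $y^3$. But $x$ and $z$ occur together in two ordinary relators, contradicting (C).

\smallskip\noindent
{\bf Case 5: there are at least five letters.}
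Since $t\le4$ and $H_1(G)=0$, we have $\operatorname{char}\KK\ne2$. Also $s\in\{2,3\}$.

Let $s=3$. Then there are two free letters $x,y$, each of size one, and $t=3$ by Lemma~\ref{l:sizes}(iv). All relators are ordinary, and at most one contains both $x$ and $y$. So one contains both, one contains only $x$, and one contains only $y$. Eliminating $x$ and $y$ leaves three involutions and one relation of length five. Some involution occurs at most once in it. So $G$ is generated by two involutions, or is the free product of such a group with $\ZZ_2$.

Let $s=2$, with letters $x,y,z,a,b$. Then $t=4$ and $|x|+|y|+|z|\le6$, so all relators are ordinary. By Lemma~\ref{l:corners}, opposite corners do not occur. Adjacent corners occur on at most one pair of letters: if they occurred on $x,y$ and on $y,z$, then $|y|=4$ and $|x|=|z|=1$, forcing $x=z$.

Equal corners, say on $x,y$, do not occur either. If the third letters were $z$ and $z^{-1}$, there would be adjacent corners on both $x,z$ and $y,z$. If they were $a$ and $b$, eliminating $b=a$ would contradict \eqref{e:def}. If they were $z$ and $a$, eliminate $z=a$. By \eqref{e:def}, three distinct relators on $x,y,a,b$ remain. They are ordinary, because all letters are nontrivial, and one has support $\{x,y,a\}$. Some support contains both $a$ and $b$, or contains one of them and carries two relators. By (E) it generates a metacyclic group $E$, and $G$ is $E$ or $E*\ZZ_2$.

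So at most one pair of free letters lies in more than one relator. Such a pair lies in exactly two, with adjacent corners. Put $D=\grp{a,b}$, a proper subgroup of $G$.

Suppose $\{x,a,b\}$ is a support, so that $x\in D$. A relator containing just one of $y,z$ would give $G=D$. So $y,z$ occur together in exactly two relators. The other two have support $\{x,a,b\}$, which gives $(ab)^2=1$. After renaming and inverting, the first two say $z=yd=y^{-1}d'$ with $d,d'\in D$. Thus $G$ arises from the finite $2$-group $D$ by adjoining a square root, and it is an amalgam of two finite $2$-groups.

Otherwise each relator contains a pair of free letters. We may then assume that the pairs are $xy$, $xy$, $yz$, $zx$, and that each third letter is $a$ or $b$. After renaming and inverting, the first two relators say $y=xd=x^{-1}d'$ with $d,d'\in\{a,b\}$. Eliminating $y$ and $z$ gives
\[x^2=d'd,\qquad x^{\pm1}g\,x^{\pm1}g'=1,\]
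with independent signs. Here $g,g'$ are words in $a,b$ of total length three, and we may take $g$ to have even length. So $g\in\grp{ab}$, while $g'$ is conjugate in $D$ to $a$ or $b$.

If $d\ne d'$, then $\grp{ab}=\grp{x^2}$ contains $g'$, and $G=\grp x$. If $d=d'$, then $x$ is an involution conjugating $g$ to $g'$. Hence $g=(ab)^{\pm1}$ has order two and $D=\grp{g,g'}$ is normal in $G$. So $G$ is a finite $2$-group. This completes the proof.
\end{proof}

\section{(Artinian reductions of) monomial ideals with $\le9$ generators}\label{s:main}

We first choose a simplicial $2$-skeleton for the resolution, and then attach the higher cells by fillings.

\begin{setup}[{\bf The $2$-skeleton}]\label{n:main}
Let $M$ be a monomial ideal. We construct a labeled subcomplex $K\subseteq\TT$ by induction on closed sets, so that each $K_V$ has complete $1$-skeleton and $H_1(K_V)=0$. For a singleton $V$ take the vertex. Otherwise start from $K_{<V}$ and proceed as follows.
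\begin{itemize}
\item[(1)] While $H_1\ne0$, choose a shortest edge cycle $v_1,\ldots,v_l$ that is nonzero in $H_1$. It has no chord. Add the triangles $v_1v_iv_{i+1}$ for $1<i<l$, with their edges.
\item[(2)] While the complex is disconnected, add an edge joining two components.
\item[(3)] While some edge is missing, choose a missing edge $vv''$ such that edges $vv'$ and $v'v''$ are present. Add it together with the triangle $vv'v''$.
\end{itemize}
Every added face has label $V$, since each smaller $K_W$ has complete $1$-skeleton and $H_1(K_W)=0$. Thus $K_V=K[V]$. Put $G_V=\pi_1(K_V)$.
\end{setup}

Apart from the edges in (2) and the last triangle of each round of (1), the added faces come in pairs forming elementary expansions. The unpaired faces are $\dim\rH_0(K_{<V})$ edges and $\dim H_1(K_{<V})$ triangles, and each of these triangles kills a nonzero class in $H_1$.

We seek a labeled complex $X$ with $2$-skeleton $K$ such that every $X_V$ is a filling of
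\[Y_V=X_{<V}\cup K_V.\]
Such an $X_V$ is acyclic. Once $X_W$ has been built for all $W\subsetneq V$, Lemma~\ref{l:compare} gives
\begin{equation}\label{e:Y}
\pi_1(Y_V)=G_V,\qquad H_j(Y_V)\cong H_j(X_{<V})\cong H_j(\TT_{<V})\quad\text{for }j\ge2.
\end{equation}

\begin{lemma}\label{l:reduce}
If such an $X$ exists, then $M$ has a minimal free resolution supported on a CW-complex.
\end{lemma}

\begin{proof}
Undo the elementary expansions, replacing each paired edge recursively by the other two sides of its triangle. This is a Morse reduction as in \cite{BW}. It gives a labeled complex $\overline K$ whose cells are the vertices and the unpaired faces, and a cellular map $\rho\colon K\to\overline K$ restricting to homotopy equivalences $K_V\to\overline K_V$. Put $\overline X=\overline K\cup_\rho X$. Then $\overline X_V\simeq X_V$ is acyclic and $\overline X_{<V}\simeq X_{<V}$. For every $j$, there are exactly $\dim\rH_j(X_{<V})$ cells of dimension $j+1$ in $\overline X$ with label $V$.
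\end{proof}

The next result handles Artinian reductions. It needs no bound on the number of generators.

\begin{proposition}[{\bf Pure powers}]\label{p:pure}
If a closed set $W$ contains an index $b$ such that $m_b$ is a power of a variable, then $G_W=1$.
\end{proposition}

\begin{proof}
We use induction on $W$. Say $m_b=x_1^e$, and put $V=W\ssm\{b\}$. All other minimal generators have $x_1$-degree less than $e$. The sets
\[V_\alpha=\{v\in V\colon\deg_{x_1}m_v\le\alpha\}\]
are closed or empty, and they increase from $V_{-1}=\varnothing$ to $V_{e-1}=V$. For $v,v'\in V$, let $g(v,v')\in G_W$ be the class of the loop $b,v,v',b$.

If a closed set $U\subseteq V$ is not one of the $V_\alpha$, then $\m_U$ has smaller degree than $\m_W$ in some variable other than $x_1$. So $U\cup\{b\}$ lies in a closed proper subset of $W$, and by induction $g=1$ on the edges in $U$.

We show by induction on $\alpha$ that $V_\alpha$ is flat in $K_W$. Let $P=V_{\alpha-1}$ be flat. We may assume that $V_\alpha\ne P$ and $|V_\alpha|>1$. Call an edge \emph{outer} if it is not contained in $P$. We have just seen that $g=1$ on the outer edges of $K_{<V_\alpha}$.

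This stays true during step (1) for $V_\alpha$. Indeed, $P$ is a clique, so a chordless cycle of length at least four has at most one edge in $P$. The cycle bounds a disc in $K_W$, so $g=1$ on that edge too, and hence on all the new chords. Let $K'$ be the complex at the end of step (1).

As $P$ is flat, there is $h\colon P\to G_W$ with $g(v,v')=h(v)^{-1}h(v')$ on $P$. For any function $\psi\colon G_W\to\KK$, consider the $1$-cochain on $K'$ equal to $\psi(h(v'))-\psi(h(v))$ on edges $(v,v')$ in $P$, and to $0$ on outer edges. It is a cocycle, because a triangle with exactly one edge in $P$ has $g=1$ on that edge. Since $H_1(K')=0$, it vanishes on all cycles. Hence $h(v)=h(v')$ whenever $v,v'\in P$ are joined by a path of outer edges.

So $h$ extends to $V_\alpha$ with $g(v,v')=h(v)^{-1}h(v')$ on all edges of $K'$, and every loop of $K'$ is null-homotopic in $K_W$. By steps (2) and (3), $G_{V_\alpha}$ is the free product of the fundamental groups of the components of $K'$. Thus $V_\alpha$ is flat. In the end $V$ is flat, and Lemma~\ref{l:amalgam}(iii) gives $G_W=1$.
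\end{proof}

\begin{proposition}\label{p:vanish}
Let $V$ be closed, with $|V|=r\le9$ and $G_V\ne1$. Then $H_j(\TT_{<V})=0$ for $j\ge r-4$. If $H_{r-5}(\TT_{<V})\ne0$, then $K_V$ has a flat set with $r-3$ vertices.
\end{proposition}

\begin{proof}
Let $F$ be the flat complex of $K_V$. For closed $W\subseteq V$, the complex $F[W]$ contains $K_W$. So it satisfies Setup~\ref{n:flat}, and it is its own flat complex. Consider the relative chain complexes
\[Q_W=C(\TT_W,F[W]),\qquad Q_{<W}=C(\TT_{<W},F\cap\TT_{<W}).\]
Lemma~\ref{l:cycles}(ii) gives $H_j(Q_W)=0$ for $j\ge|W|-4$. We claim that
\[H_j(Q_{<W})=0\ \text{ for }j\ge|W|-5,\qquad H_j(Q_W/Q_{<W})=0\ \text{ for }j\ge|W|-4.\]
The first statement follows by induction from the second, since $Q_{<W}$ has a filtration with quotients $Q_U/Q_{<U}$ for $U\subsetneq W$. The second then follows from the long exact sequence.

Taking $W=V$, every class in $H_j(\TT_{<V})$ with $j\ge r-5$ is represented by a cycle of $F$. Now apply Lemma~\ref{l:cycles}(i).
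\end{proof}

\begin{theorem}[{\bf Nine generators}]\label{t:main}
Let $\KK$ be any field. Let $M\subset S$ be a monomial ideal with at most nine minimal generators that are not powers of variables. Then $M$ has a minimal free resolution supported on a CW-complex. In particular, this holds for $J$ and for $J+(x_1^{e_1},\ldots,x_n^{e_n})$ whenever $J$ has at most nine monomial generators.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:reduce}, it is enough to fill the complexes $Y_V$ successively. If $G_V=1$, Lemma~\ref{l:fill}(a) applies. By Proposition~\ref{p:pure}, this covers every $V$ containing the index of a pure power. If $|V|\le8$ and $G_V\ne1$, then Lemma~\ref{l:fill}(b) applies by Theorem~\ref{t:eight}, Proposition~\ref{p:vanish} and \eqref{e:Y}. Neither argument depends on the earlier choices of fillings.

The only case left is the set $V$ of all indices of generators that are not pure powers, when $|V|=9$ and $G_V\ne1$. Here we may need to choose the fillings below $V$ with care. Let $F$ be the flat complex of $K_V$.

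\smallskip\noindent
{\bf Case 1: $G_V$ is cyclic and no flat set has six vertices.}
Then $H_j(Y_V)=0$ for $j\ge4$ by Proposition~\ref{p:vanish}, and Lemma~\ref{l:fill}(b) applies.

\smallskip\noindent
{\bf Case 2: $G_V$ is not cyclic.}
By Lemma~\ref{l:amalgam}(ii) no flat set has six vertices, so again $H_j(Y_V)=0$ for $j\ge4$. By Theorem~\ref{t:nine}, $H_2(G_V)=0$.

Let $W\subsetneq V$ be closed. If $|W|\ge7$, then by Lemma~\ref{l:amalgam}(i) the group $G_V$ is a quotient of the cyclic group $G_W$, which is impossible. If $|W|=6$, then $G_W\ne1$ because $W$ is not flat. Proposition~\ref{p:vanish} then shows that no cell of dimension at least three has label $W$.

For $|W|\le5$ we choose $X_W$ to be contractible. This is possible by induction. Indeed, $X_{<W}\simeq\TT_{<W}$ has free integral homology by Theorem~\ref{t:eight}. The complex $Y_W$ is simply connected and has the same integral homology in degrees at least two. The ordinary Hurewicz theorem therefore lets us attach the cells along integral bases.

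With these choices, Lemma~\ref{l:compare} and the gluing lemma give
\[Y_V\simeq\Sigma:=K_V\cup\bigcup_{W\subset V,\ |W|\le5}\TT_W\subseteq F.\]
By Lemmas~\ref{l:noncyclic} and~\ref{l:fill}(c), $Y_V$ has a filling.

\smallskip\noindent
{\bf Case 3: some flat set $A$ has six vertices.}
Let $B=V\ssm A$, $d=|G_V|$, $\widehat B$ and $\widehat F$ be as before Lemma~\ref{l:moore}. For closed $W\subseteq V$, let $\widehat K_W$ be the preimage of $K_W$ in $\widehat F$. Thus $K_W$ arises from $\widehat K_W$ by identifying the lifts of each vertex and edge in $B\cap W$.

The fundamental group of each component of $\widehat K_W$ injects into $G_W$. If $B\not\subseteq W$, we only identify disjoint vertices or edges, so this group is a free factor. If $B\subseteq W$, then $\widehat K_W$ is connected, and $G_W$ is the amalgam obtained from $\pi_1(\widehat K_W)$ by adjoining a $d$-th root of the class of $\widehat B$. In particular $\widehat K_V$ is simply connected, since its map to $F$ factors through the universal cover.

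The projection $\widehat K_V\to K_V$ is bijective on triangles. It is a homology isomorphism, because $d$ is invertible in $\KK$ and hence $\widehat B\to K[B]$ is one. So a $2$-chain upstairs is a cycle if and only if its image is.

We now attach cells of dimension at least three to $\widehat K_V$, by induction on $W\subseteq V$. We attach the same cells to $K_V$ through the projection. Let $\widehat Y_W$ consist of $\widehat K_W$ and the cells already attached with labels properly contained in $W$. By the previous paragraph, $H_j(\widehat Y_W)\cong H_j(Y_W)$ for $j\ge2$, and a filling of $\widehat Y_W$ projects to a filling of $Y_W$.

If $W=V$ or $G_W=1$, each component of $\widehat Y_W$ satisfies Lemma~\ref{l:fill}(a). Otherwise $|W|\le8$ and $G_W\ne1$, and each component satisfies Lemma~\ref{l:fill}(b). This constructs $X_W$ for all $W\subseteq V$, and completes the proof.
\end{proof}

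\section{Monomial ideals with $10$ generators}\label{s:ten}

Let $\Delta$ be a simplicial complex on $V=[q]$ other than the simplex. Its {\bf nearly Scarf ideal} $M_\Delta$, introduced by Peeva and Velasco \cite{PV}, has a variable $x_\sigma$ for each nonempty face $\sigma$ and the generators
\[m_v=\prod_{\sigma\not\ni v}x_\sigma\qquad(v\in V).\]
Its closed sets are $V$ and the nonempty faces of $\Delta$, so $\TT_{<V}=\Delta$. The following obstruction is essentially Velasco's \cite{V}.

\begin{proposition}\label{p:obstruction}
If $\Delta$ is connected and $\pi_1(\Delta)$ is obstructed, then no CW-complex supports a minimal free resolution of $M_\Delta$.
\end{proposition}

\begin{proof}
Suppose that $X$ does. Lemma~\ref{l:compare} gives a homology isomorphism $X_{<V}\to\Delta$. As $\rH_0(\Delta)=H_1(\Delta)=0$, minimality shows that all cells labeled $V$ have dimension at least three. The $3$-cells labeled $V$ are therefore attached to $X_{<V}$. Since $X$ is acyclic, their attaching spheres span $H_2(X_{<V})$. So spherical classes span $H_2(\Delta)$, which forces $H_2(\pi_1(\Delta))=0$.
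\end{proof}

\begin{example}[{\bf Characteristic different from $2$}]\label{ex:odd}
Take the ten vertices $1,2,3,4$ and $p_{ij}$ for $1\le i<j\le4$. For each triple $i<j<l$, put $(x,y,z)=(p_{ij},p_{jl},p_{il})$, and let $P_{ijl}$ have the facets
\[ijx,\ jlx,\ jly,\ ily,\ ilz,\ ijz,\ ixy,\ jyz,\ lxz,\ xyz.\]
This is the six-vertex projective plane, and the loop $i,j,l$ generates its fundamental group. Let $\Delta$ be the union of the four complexes $P_{ijl}$.

Any two of them meet in a single triangle $ijp_{ij}$. The union of these six triangles deformation retracts to the complete graph on $1,2,3,4$. By van Kampen's theorem, adding $P_{ijl}$ kills exactly the square of the loop $i,j,l$. Hence
\[\pi_1(\Delta)=\grp{a,b,c\mid a^2,\ b^2,\ c^2,\ (abc)^2}\cong\ZZ^2\rtimes\ZZ_2,\]
where $\ZZ_2$ acts by $-1$. If $\operatorname{char}\KK\ne2$, the homology of this group is the space of coinvariants of $H_*(\ZZ^2)$. So $H_1=0$ and $H_2=\KK$, and the group is obstructed.
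\end{example}

\begin{example}[{\bf Characteristic $2$}]\label{ex:two}
Let $\Delta'$ be the complex on the nine vertices $0,1,2,a,b,c,d,e,v$ with facets
\begin{gather*}
a01,\ a12,\ ab2,\ b20,\ b01,\ bc1,\ c12,\ c20,\ cd0,\ d01,\ d12,\ de2,\ e20,\ ea0,\\
vab,\ vbc,\ vcd,\ vde,\ vea,\quad abd,\ bde,\ bce,\ ace,\ acd,\quad va2,\ be1.
\end{gather*}
Use the spanning tree $va,vb,vc,vd,ve,a0,a1,a2$, and write $[pq]$ for the class of the edge from $p$ to $q$. The edges $01$, $12$, $v2$ and the sides of the pentagon $abcde$ are trivial. With $y=[20]$, the first row gives
\begin{gather*}
[b2]=1,\qquad[b0]=[b1]=[c1]=[c2]=y,\\
[c0]=[d0]=[d1]=[d2]=[e2]=y^2,\qquad[e0]=y^3=1.
\end{gather*}
The second row says that all diagonals of the pentagon, in either direction, represent one element $x$, and that $[e1]=xy$. So $\pi_1(\Delta')=\grp{x,y\mid x^2,y^3}$.

The cycle $1,a,c,0,b,d,v,2,e$ represents $x\,y^2y^{-1}\,x\,y^{-2}\,xy=(xy)^3$. Let $\Delta$ be obtained by coning off this cycle with a tenth vertex. Then
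\[\pi_1(\Delta)=\grp{x,y\mid x^2,\ y^3,\ (xy)^3}\cong A_4.\]
Since $H_1(A_4;\ZZ)=\ZZ_3$ and $H_2(A_4;\ZZ)=\ZZ_2$, this group is obstructed when $\operatorname{char}\KK=2$.
\end{example}

\begin{theorem}[{\bf The bound nine is sharp}]\label{t:ten}
Over every field there is a square-free monomial ideal with ten generators whose minimal free resolution is not supported on any CW-complex.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{p:obstruction} to Example~\ref{ex:odd} if $\operatorname{char}\KK\ne2$, and to Example~\ref{ex:two} if $\operatorname{char}\KK=2$.
\end{proof}

\end{document}
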